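\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf A Short Proof of the Li--Ning Theorem and of Woodall's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\small\noindent{\bf Abstract:} Li and Ning showed that two vertices $x,y$ of a
2-connected graph are joined by a path of length at least $k$ whenever more than
half of the other vertices have degree at least $k$. From this they deduced a 1975
conjecture of Woodall on long cycles. We give a short, self-contained proof of their
theorem by induction on the number of vertices. It proves more: among the other
vertices, it is enough that those of degree at least $k$ outnumber those of degree at
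most $k-2$. The hypothesis of Woodall's conjecture can be relaxed in the same way.
\end{minipage}
\end{center}

\section{Introduction}
Let $x,y$ be distinct vertices of a 2-connected graph $G$, and write $\ell_G(x,y)$
for the greatest length (number of edges) of a path between them. Erd\H{o}s and
Gallai \cite{EG59} proved that $\ell_G(x,y)\geq k$ when all vertices outside
$\{x,y\}$ have degree at least $k$. For graphs of order at least four, Bondy and
Jackson \cite{BJ85} allowed a third exceptional vertex. Average-degree versions of
these two results are due to Fan \cite{F90} and to Ma, Ning and Zhao \cite{MNZ26},
respectively. Li and Ning found that almost half of the vertices may be exceptional.

\begin{thm}[Li, Ning \cite{LN21}]\label{Thm:LN}
Suppose that $x,y$ are distinct vertices of a 2-connected graph $G$ of order $n$,
and that at least $\frac{n-1}{2}$ of the other vertices have degree at least $k$.
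Then $\ell_G(x,y)\geq k$.
\end{thm}

The only earlier proof that we know is the original one. It uses the Kelmans
operation \cite{K81} to show that, in an extremal counterexample, the vertices of
small degree have complete neighborhoods. It then analyzes the blocks of $G-x$ and
of $G-\{x,x'\}$ for a neighbor $x'$ of $x$. In all it takes eleven claims, and it
calls on the Erd\H{o}s--Gallai theorem.

Our proof has three short claims and a final step. It needs no Kelmans operation,
no block decomposition and no earlier theorem on paths. It also gives a stronger
statement, in which vertices of degree $k-1$ no longer count as exceptions.

\begin{thm}\label{Thm:Main}
Let $x,y$ be distinct vertices of a 2-connected graph $G$, and let $k$ be an
integer. If $V(G)\setminus\{x,y\}$ has more vertices of degree at least $k$ than
vertices of degree at most $k-2$, then $\ell_G(x,y)\geq k$.
\end{thm}

Theorem \ref{Thm:LN} follows, since its hypothesis leaves at most $\frac{n-3}{2}$
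vertices of degree less than $k$ outside $\{x,y\}$. Comparisons of this kind, which
ignore one intermediate degree, appear in the work of Dirac and Erd\H{o}s
\cite{DE63} on disjoint cycles.

An example from \cite{LN21} shows that a tie is not enough in either theorem. Join
a clique of order $m\geq 2$ completely to an independent set of order $m+2$ that
contains $x$ and $y$, and put $k=2m+1$. Apart from $x$ and $y$, there are $m$
vertices of degree $k$ and $m$ of degree at most $k-2$, while $\ell_G(x,y)=k-1$.

The main application of Theorem \ref{Thm:LN} concerns the circumference $c(G)$,
the greatest length of a cycle in $G$. Woodall \cite{W75} conjectured that
$\frac n2+k$ vertices of degree at least $k$ force $c(G)\geq 2k$ in a 2-connected
graph of order $n$. After partial results, including those of H\"aggkvist and
Jackson \cite{HJ85} and H.~Li \cite{L02}, this was proved in \cite{LN21}.
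Starting the same deduction from Theorem \ref{Thm:Main} gives the following
extension.

\begin{thm}\label{Thm:Woodall}
Let $G$ be a 2-connected graph and $k$ a positive integer. If the vertices of degree
at least $k$ outnumber those of degree at most $k-2$ by at least $2k$, then
$c(G)\geq 2k$.
\end{thm}

Several steps of our proof come from Li and Ning \cite{LN21}. They split the graph
at 2-cuts, and they give up $j$ vertices of small degree at the price of lowering
$k$ by $j$. Our final step adapts the ways of starting a path used in their
Claims 6 and 7 and at the beginning of their Claim 8. What is new is the induction
hypothesis, Theorem \ref{Thm:Weight}, under which these steps suffice.

Graphs are finite and simple, and a 2-connected graph has at least three vertices.
We write $N_G(v)$ for the set of neighbors of $v$, and $N_G[v]=N_G(v)\cup\{v\}$.
For a vertex set or subgraph $W$, the number of neighbors of $v$ in $W$ is
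$d_W(v)$. The graph $G+ab$ is $G$ with the edge $ab$ added if it is missing.
The function $\sgn$ takes the values $-1,0,1$ according to the sign of its argument.

Section \ref{Sec:App} derives Theorem \ref{Thm:Woodall} from Theorem
\ref{Thm:Main}. Section \ref{Sec:Proof}, which can be read first, proves Theorem
\ref{Thm:Main}. Section \ref{Sec:Remarks} comments on the induction hypothesis.

\section{Application to Woodall's conjecture}\label{Sec:App}
The argument in this section is the fan argument of \cite[Section 2.1]{LN21},
included to make the proof of Woodall's conjecture complete.

\medskip\noindent{\bf Proof of Theorem \ref{Thm:Woodall}.}
Suppose that a longest cycle $C$ has fewer than $2k$ vertices. Then some component
$H$ of $G-V(C)$ contains more vertices with $d_G\geq k$ than vertices with
$d_G\leq k-2$. Put $r=\max\{d_C(v):v\in V(H)\}\geq 1$ and $s=\max\{r-2,0\}$.
Form $H'$ by adding to $H$ two new adjacent vertices $x,y$, joined to $H$ as follows.
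\begin{itemize}
\item If $r=1$, fix $a\in V(C)$ with a neighbor in $H$. Join $x$ to the neighbors
of $a$ in $H$, and $y$ to the other vertices of $H$ that have a neighbor on $C$.
Such vertices exist because $G-a$ is connected.
\item If $r\geq 2$, join $x$ to all $v\in V(H)$ with $d_C(v)=r$, and $y$ to all
$v\in V(H)$ with $d_C(v)\geq 1$.
\end{itemize}
Both $x$ and $y$ have neighbors in $H$. For $v\in V(H)$, each component of $H-v$
sends an edge to $C$ in $G$, and hence to $\{x,y\}$ in $H'$. So $H'$ is 2-connected.
Also $d_{H'}(v)\geq d_G(v)-s$ for all $v\in V(H)$. By Theorem \ref{Thm:Main}, a
longest $(x,y)$-path $xv_1\cdots v_py$ of $H'$ satisfies $p+1\geq k-s$.

Take a neighbor $b$ of $v_p$ on $C$. By construction, there are $s+1$ edges from
$v_1$ to $C-b$. Together with $v_1\cdots v_pb$, they form $s+2\geq 2$ paths from
$v_1$ to $C$ that share only $v_1$ and have $p+s+1\geq k$ edges in total. Their
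ends cut $C$ into $s+2$ arcs. Each arc is at least as long as the two paths to its
ends combined, since otherwise these paths could replace it and lengthen $C$.
Summing over the arcs shows that $C$ has length at least $2k$, a contradiction.
\hfill$\Box$

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}
We need two standard facts about 2-connected graphs.

\begin{lemma}\label{Lem:Basic}
Let $a,b$ be distinct vertices of a 2-connected graph $G$.

\noindent (i) A longest $(a,b)$-path has length at least 2, so it does not use an
edge $ab$.

\noindent (ii) If $V(G)\setminus\{a,b\}$ is partitioned into nonempty sets $D,D'$
with no edge between them, then $G[D\cup\{a,b\}]+ab$ is 2-connected.
\end{lemma}

\begin{proof}
(i) The vertex $a$ has a neighbor other than $b$, and $G-a$ is connected.

(ii) Delete any vertex $v$. Every remaining vertex of $D$ has a path to
$\{a,b\}\setminus\{v\}$ in $G-v$, and a shortest one avoids $D'$. If both $a$ and
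$b$ remain, they are joined by the edge $ab$.
\end{proof}

A \emph{configuration} $(G,W,x,y,u,t)$ consists of a 2-connected graph $G$, a set
$W\subseteq V(G)$, distinct vertices $x,y$, a vertex $u\in N_G[x]\setminus\{y\}$,
and an integer $t$. Note that $u=x$ is allowed. Put $M=W\setminus\{x,y,u\}$ and
\[
w(v)=\begin{cases}
\sgn\bigl(d_W(v)-t\bigr), & v\in M,\\
0, & v\in V(G)\setminus M.
\end{cases}
\]
For a vertex set $D$, let $w(D)=\sum_{v\in D}w(v)$. We call $w(M)$ the
\emph{weight} of the configuration. Only neighbors in $W$ count towards degrees,
but paths may use all of $G$.

\begin{thm}\label{Thm:Weight}
If a configuration $(G,W,x,y,u,t)$ has positive weight, then $\ell_G(x,y)>t$.
\end{thm}

Theorem \ref{Thm:Main} is the case $W=V(G)$, $u=x$, $t=k-1$.

\medskip\noindent{\bf Proof of Theorem \ref{Thm:Weight}.}
Take a counterexample with the fewest vertices, and write $V=V(G)$. Thus
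$w(M)\geq 1$ and $2\leq\ell_G(x,y)\leq t$.

We have $|M|\geq 2$. Otherwise $M=\{v\}$ with $d_W(v)>t\geq 2$. This forces $t=2$
and makes $x,y,u$ three distinct neighbors of $v$, so the path $xuvy$ is too long.

For a vertex $c\neq x$, a \emph{side at $c$} is a nonempty set
$D\subseteq V\setminus\{x,y,c\}$ such that $D\cup\{x,c\}\neq V$ and every edge
leaving $D$ ends at $x$ or $c$. By Lemma \ref{Lem:Basic}(ii), both
\[
G_D=G[D\cup\{x,c\}]+xc \qquad\text{and}\qquad (G-D)+xc
\]
are 2-connected, and both have fewer vertices than $G$. By Lemma
\ref{Lem:Basic}(i), a longest $(x,c)$-path of $G_D$ is a path of $G$ whose internal
vertices lie in $D$.

\begin{claim}\label{Claim:Side}
If $D$ is a side at $c$ and $G-x$ has a $(c,y)$-path of length $j\geq 0$, then
\[
w(D)\leq-\min\{j,|D\cap M|\}.
\]
\end{claim}

\begin{proof}
The given path avoids $D$, since it could leave $D$ only by returning to $c$.
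Appending it to a longest $(x,c)$-path of $G_D$ shows that
$\ell_{G_D}(x,c)\leq t-j$.

Let $S=\{v\in D:w(v)=-1\}$. If $S=D\cap M$, then $w(D)=-|D\cap M|$ and we are done.
Otherwise choose $T\subseteq S$ with $|T|=\min\{j,|S|\}$. Put
$W'=(W\cap V(G_D))\setminus T$, and let $u'=u$ if $u\in D$ and $u'=x$ if not.
By minimality, the configuration $(G_D,W',x,c,u',t-j)$ has weight at most $0$.
Its weight is a sum over the nonempty set $M'=(D\cap M)\setminus T$, and
$d_{W'}(v)\geq d_W(v)-|T|$ for every $v\in D$. Hence
\[
\sum_{v\in M'}\sgn\bigl(d_W(v)-t+j-|T|\bigr)\leq 0.
\]
If $|T|<j$, then $T=S$ and every term equals $1$, which is impossible.
So $|T|=j$, and the inequality reads $w(D)+j\leq 0$.
\end{proof}

\begin{claim}\label{Claim:Tail}
$G-\{x,y\}$ is connected, and for each $c\in V\setminus\{x,y\}$ the graph $G-x$ has
a $(c,y)$-path of length at least 2.
\end{claim}

\begin{proof}
If $G-\{x,y\}$ were disconnected, the vertex set $D$ of each component would be a
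side at $y$. Claim \ref{Claim:Side} with $j=0$ would give $w(D)\leq 0$ for each of
them, contrary to $w(M)\geq 1$.

It now suffices to show that $y$ has a neighbor outside $\{x,c\}$. If not, then
$N_G(y)=\{x,c\}$. The set $D=V\setminus\{x,y,c\}$ meets $M$ because $|M|\geq 2$,
and it is a side at $c$. Claim \ref{Claim:Side} with $j=1$ gives
$w(M)=w(D)+w(c)\leq -1+1=0$, a contradiction.
\end{proof}

\begin{claim}\label{Claim:NoSide}
Every side contains $u$.
\end{claim}

\begin{proof}
Let $D$ be a side at $c$ with $u\notin D$, and put $m=\min\{2,|D\cap M|\}$.
Since $G-\{x,y\}$ is connected, $c\neq y$. So Claims \ref{Claim:Side} and
\ref{Claim:Tail} give $w(D)\leq -m$.

Pass to the configuration $((G-D)+xc,\,W\setminus D,\,x,y,u,t)$. No vertex of
$M\setminus D$ other than $c$ loses a neighbor. The vertex $c$ loses at most
$|D\cap W|=|D\cap M|$ neighbors in $W$, so $w(c)$ drops by at most $m$. The new
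weight is therefore at least $w(M)-w(D)-m\geq 1$. By minimality, $(G-D)+xc$ has an
$(x,y)$-path of length greater than $t$. If it uses $xc$, replace that edge by an
$(x,c)$-path through $D$. We obtain $\ell_G(x,y)>t$, a contradiction.
\end{proof}

It remains to choose the second vertex of the path. The candidates form the
nonempty set
\[
Z=\begin{cases}
\{u\}, & u\neq x,\\
N_G(x)\setminus\{y\}, & u=x.
\end{cases}
\]
For $z\in Z$, let $G_z=(G-x)+zy$. This graph is connected and has at least
$|M|+1\geq 3$ vertices. If it had a cut-vertex $c$, then, as $z$ and $y$ are
adjacent, some component of $G_z-c$ would contain neither of them. Its vertex set
would be a side of $G$ at $c$ avoiding $u\in\{x,z\}$, contrary to Claim
\ref{Claim:NoSide}. So $G_z$ is 2-connected.

A longest $(z,y)$-path of $G_z$ lies in $G-x$ by Lemma \ref{Lem:Basic}(i), and the
edge $xz$ extends it. Thus $\ell_{G_z}(z,y)\leq t-1$, and by minimality
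\begin{equation}\label{Eq:Step}
\text{no configuration $(G_z,W',z,y,u',t-1)$ with $z\in Z$ has positive weight.}
\end{equation}

First take $W'=W\setminus\{x\}$ and $u'=z$. The new weight is a sum over
$M\setminus\{z\}$. Each vertex loses at most one neighbor in $W$, and $t$ is lowered
by one, so no term decreases. Hence \eqref{Eq:Step} gives $w(M)-w(z)\leq 0$, that is,
\[
w(M)=w(z)=1\qquad\text{for every } z\in Z.
\]
As $w(u)=0$, it follows that $u=x$ and $Z=N_G(x)\setminus\{y\}$. Since $|M|\geq 2$
and $w(M)=1$, some $v\in M$ has $w(v)\leq 0$. Then $v\notin Z$, so $v$ is not
adjacent to $x$. There are three cases.

\smallskip\noindent\textbf{Case A.} $w(v)=0$.
Take any $z\in Z$, with $W'=W\setminus\{x\}$ and $u'=z$ as before. The vertex $v$
loses no neighbor, so its term rises from $0$ to $1$.

\smallskip\noindent\textbf{Case B.} $w(v)=-1$ and $v$ has a neighbor $z\in Z$.
Take this $z$, with $W'=W\setminus\{x\}$ and $u'=v$. The term $w(v)=-1$ leaves the sum.

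\smallskip\noindent\textbf{Case C.} $w(v)=-1$ and $v$ has no neighbor in $Z$.
Take any $z\in Z$, with $W'=W\setminus\{x,v\}$ and $u'=z$. Again the term $w(v)=-1$
leaves the sum. No vertex of $M$ is adjacent to both $x$ and $v$, so each still
loses at most one neighbor in $W$.

\smallskip
In each case the terms of the vertices in $M\setminus\{z,v\}$ do not decrease. The
new weight is therefore at least $w(M)-w(z)+1=1$, contradicting \eqref{Eq:Step}.
This proves Theorem \ref{Thm:Weight}, and with it Theorems \ref{Thm:Main} and
\ref{Thm:LN}. \hfill$\Box$

\section{Concluding remarks}\label{Sec:Remarks}
Theorem \ref{Thm:Weight} extends Theorem \ref{Thm:LN} in three ways, and each removes
a part of the original proof.

The set $W$ lets us stop counting a vertex without deleting it. This cannot harm
2-connectivity, so its neighborhood need not be a clique, and the Kelmans operation
becomes unnecessary.

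With the middle value $0$, losing one neighbor costs a vertex at most one unit of
weight. Hence even a side with a single vertex pays for its own removal in Claim
\ref{Claim:NoSide}. Sides can then be removed one at a time, with no reference to blocks.

The exempt vertex $u$ lets Case B start the path along $xzv$ while deleting only
$x$, so we never examine $G-\{x,z\}$. It resembles the third exceptional vertex of
Bondy and Jackson \cite{BJ85}, but the requirement $u\in N_G[x]$ cannot be dropped.
In the example of Section 1, take $W=V(G)$ and $t=2m$, and let $u$ be a third vertex
of the independent set. The weight would then be $1$, although $\ell_G(x,y)=t$.

\end{document}
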